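# On Couette flow: mixing and unmixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that nonlinear inviscid damping around 2D Couette flow on $\mathbb T\times\mathbb R$ can be completely undone by a perturbation of the vorticity which is arbitrarily small in $L^2\cap L^\infty$. Near each of the damping solutions of Bedrossian and Masmoudi we construct smooth solutions of the unforced Euler equations which damp up to a prescribed large time $T$, then unmix, and at time $2T$ are arbitrarily close in $L^2$ to the mirror image of the initial vorticity. Consequently, no $L^2$-continuous Lyapunov functional can detect inviscid damping.

## 1. Introduction

In this article we ask whether inviscid damping is irreversible. We consider an ideal fluid on $\mathbb T\times\mathbb R$, $\mathbb T=\mathbb R/2\pi\mathbb Z$, with velocity $u=(y,0)+U$ and vorticity $\partial_yu_1-\partial_xu_2=1+\omega$:
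$$\partial_t\omega+y\partial_x\omega+U\cdot\nabla\omega=0,\qquad U=(\partial_y,-\partial_x)\Delta^{-1}\omega. \tag{1.1}$$
The background is the local model for Taylor–Couette flow and other monotone circular flows. Solutions are understood in the class $U\in C(\mathbb R;H^4)$, where they are global and unique. We write $R\omega(x,y)=\omega(-x,y)$ and $RU=(U_1,-U_2)(-x,y)$. If $\omega(t)$ is a solution, so is $R\omega(-t)$.

Shearing sends vorticity to small scales, so that it converges weakly and enstrophy is lost in the limit. The conjectures of Šverák and Shnirelman (see [6]) propose that such a one-way loss governs the long-time behavior of bounded vorticities. Several lines of work bear on this picture.

- Linear damping was established by Wei, Zhang and Zhao [17] for monotone shear flows and by Zillinger [20] for circular flows.
- Bedrossian and Masmoudi [2] proved nonlinear damping for small Gevrey solutions of (1.1). Channels are treated in [11, 13], and vorticity vanishing to infinite order at the walls in [10]. Guo and Luo [9] obtain damping of bounded vorticity in non-periodic domains by a different mechanism.
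- Lin and Zeng [12] found non-shear steady states which are small in $H^s$, $s<3/2$.
- Echoes, which are partial revivals of a mixed wave, are observed in experiments [18]. Deng and Masmoudi [4] and Deng and Zillinger [5] used chains of echoes to obtain norm inflation.
- Irreversibility is known in stronger topologies. Nadirashvili [14] and Drivas, Elgindi and Jeong [7] constructed wandering neighborhoods, the latter in $L^\infty$. Shnirelman [15] found a Lyapunov function on an extended phase space. In the opposite direction, Suleiman [16] constructs dense orbits among scale-invariant solutions.

We show that damping solutions are not robustly irreversible in $L^2$, the topology of the two conjectures. In comparison with the above results we note the following points.

- The whole vorticity field is recovered, up to an arbitrarily small error.
- The size of the perturbation tends to zero while the damping solution stays fixed.
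- The result holds near every solution covered by [2], and for every sufficiently large return time.

### 1.1. Main results

**Theorem 1.1 (Reversal of inviscid damping).** *Let $\frac12<\theta\le1$ and $\lambda>0$. There are $\varepsilon_0,C>0$ with the following property. Let $\omega$ be the solution of (1.1) with a datum $\omega_0$ satisfying, for some $\varepsilon\le\varepsilon_0$,*
$$\int\omega_0=0,\qquad\int|y\omega_0|<\varepsilon,\qquad\sum_k\int e^{2\lambda(|k|+|\eta|)^\theta}|\hat\omega_0|^2\,d\eta\le\varepsilon^2. \tag{1.2}$$
*Then for every $\delta>0$ and all sufficiently large $T$ the following hold.*

1. *There is a solution $\tilde\omega$ with mean-zero datum $\tilde\omega_0\in C_c^\infty$ such that*
$$\|\tilde\omega_0-\omega_0\|_{L^2\cap L^\infty}\le\delta,\qquad\|\tilde\omega(2T)-R\omega_0\|_{L^2}\le\delta,$$
$$\sup_{0\le t\le T}\Big(\|\tilde U(t)-U(t)\|_{L^2}+\|\tilde U(2T-t)-RU(t)\|_{L^2}\Big)\le\delta.$$
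2. *There is a solution $\tilde\omega$ with mean-zero datum $\tilde\omega_0\in C_c^\infty$ which is reversed exactly,*
$$\tilde\omega(2T-t)=R\tilde\omega(t)\quad\text{for all }t,$$
*and satisfies*
$$\|\tilde\omega_0-\omega_0\|_{L^2}+\sup_{0\le t\le T}\|\tilde U(t)-U(t)\|_{L^2}\le\delta,\qquad\|\tilde\omega_0\|_{L^\infty}\le C\varepsilon.$$

Let $\mathcal X=\{\omega:U\in H^4,\ \|\omega\|_{L^\infty}\le1\}$, with the metric $\|\omega-\omega'\|_{L^2}+\|U-U'\|_{L^2}$.

**Corollary 1.2 (No continuous entropy).** *Let $\omega_0$ be as in Theorem 1.1. Every continuous functional on $\mathcal X$ which is non-increasing along all solutions is constant along $\omega(t)$. If $\omega_0$ is even in $x$, then it is a non-wandering point of $\mathcal X$.*

**Remark.**
- By [2], $U(t)$ converges to a shear flow. Thus $\tilde U$ stays close to that shear flow for a time of order $T$ before it retraces its history.
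- We obtain one return. Infinitely many returns would contradict Shnirelman's conjecture that weak limits of orbits have precompact orbits. We do not prove this.
- The perturbation oscillates at frequency $T$. The theorem therefore does not decide whether damping holds in high Sobolev regularity. We also do not treat walls.

Gronwall's inequality loses a factor exponential in $T$, so we do not solve an initial value problem. We first construct approximate solutions with error $O(T^{-M})$ for every $M$. We then correct them by solving a two-point problem in time, which costs only a fixed power of $T$.

The article is organized as follows.

- Section 2 introduces the lens which refocuses the vorticity.
- Section 3 writes (1.1) as a single quadratic equation and inverts its linearization uniformly in time.
- Section 4 constructs solutions which are reflected at time $T$.
- Section 5 deduces the main results.
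- Appendices A and B concern the asymptotics of damping solutions.

## 2. Unmixing by a lens and an example

As a motivating example, consider the free solution $F(x-ty)$. At time $T$ displace the fluid vertically by $\varphi(x)/T$, where $\varphi$ is a sawtooth with $\varphi(x)=-2x$ modulo $2\pi$. This turns $F(x-Ty)$ into $F(-x-Ty)$, which at time $2T$ has become $F(-x)$.

In the Euler equations the displacement has to be smooth and produced by the fluid itself. Smoothing the sawtooth creates new Fourier modes. If one of these passes through its Orr critical time, it moves the fluid by much more than the width $1/T$ of the filaments. We avoid this by smoothing with a Blaschke product, whose spectrum is one-sided.

Throughout, functions are defined on *one or two copies* of the cylinder. We let $\iota$ be the identity in the first case and the exchange of the copies in the second.

Fix an even cutoff $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ near $0$. For $0<\sigma<1$ and $a\ge1$ set
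$$r(v)=(1-\sigma)\chi(v/a),\qquad\varphi(x,v)=-2\arg(1+re^{2ix}),\qquad b=e^{-i(\varphi+2x)}=\frac{r+e^{-2ix}}{1+re^{-2ix}}.$$
The function $\varphi$ is odd in $x$, and
$$\varphi_x=-2+\frac{2(1-r^2)}{|1+re^{2ix}|^2}\ge-2+\sigma. \tag{2.1}$$

A *profile* is a function $G(x,V,v)\in H^\infty(\mathbb T^2\times\mathbb R)$. With $z=x-V$ we expand
$$G=\sum_lG_l(x,v)e^{ilz}=\sum_{l,m}G_{lm}(v)e^{imx+ilz}.$$
We call $G$ *nonresonant* if $G_{lm}=0$ unless $lm<0$. The lens acts through the involution
$$KG=\iota G(-x,V+\varphi,v),\qquad\text{that is,}\qquad K_lG_l=b^l\,\iota G_l(-x,v).$$

**Lemma 2.1.** *Let $D$ be a real profile with $D_0=0$ and $KD=-D$. There is a real nonresonant profile $p$ with $(1-K)p=-D$, and $D\mapsto p$ is bounded on $H^\infty$.*

*If $D=-(1-K)\partial_z^{-1}F_{\ne}$, where $F_{\neq}=\sum_{l\ne0}F_l(v)e^{ilz}$, we may take $p=\partial_V^{-1}f$ with*
$$f=2\operatorname{Re}\sum_{l>0}(b^l-r^l)\,\iota A_l\,e^{ilz},\qquad A_l=(1+r^l\iota)^{-1}F_l. \tag{2.2}$$

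*Proof.* Let $l>0$. Let $P$ and $P_0$ project onto the $x$-frequencies $m\ge0$ and $m=0$. The function $b^l$ has only frequencies $m\le0$, and its mean is $r^l$. Hence $PK_lP=r^l\iota P_0$. Put
$$q_l=\tfrac12(1+r^l\iota P_0)^{-1}PD_l,\qquad p_l=-\tfrac12D_l+(1+K_l)q_l,\qquad p_{-l}=\overline{p_l}.$$
Then $Pp_l=0$ and $(1-K_l)p_l=-D_l$. Since $r\le1-\sigma$, all derivatives of the coefficients grow at most polynomially in $l$.

In the special case, $f$ is nonresonant and $F_l+f_l=(1+K_l)A_l$. Thus $(1-K)(F_{\neq}+f)=0$. Apply $\partial_V^{-1}$, which equals $-\partial_z^{-1}$ on $F_{\ne}$. ∎

We measure $f$ by
$$\|f\|_*=\sum_{l,m}\|\hat f_{lm}\|_{L^1\cap L^2(\mathbb R)},\qquad|f|_2^2=\sum_{l,m}\|f_{lm}\|_{L^2}^2.$$
As $a\to\infty$, the profile (2.2) converges in $H^\infty$ to the one with constant $r=1-\sigma$. For constant $r$ we have
$$\|f\|_*\lesssim\sum_{l>0}l\,\|\iota A_l\|_{H^1},\qquad|f|_2^2=2\sum_{l>0}(1-r^{2l})\|\iota A_l\|_{L^2}^2, \tag{2.3}$$
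on each copy and **uniformly in $\sigma$**. The second formula follows from $|b|=1$. For the first, $\bar b^l=\sum_{n\ge0}c_ne^{inx}$ is a Blaschke product of degree $2l$. Hardy's inequality for the Hardy space $H^1$, applied to its derivative, gives $\sum_{n\ge1}|c_n|\le2\pi l$.

## 3. Scattering formulation and linear estimates

### 3.1. Scattering formulation

We describe the fluid by the position $\Phi=X+iY$ of the particle with label $(z,v)\in\mathbb T\times\mathbb R$. The labels need not preserve area. Set
$$\partial=\partial_v-t\partial_z,\qquad\{f,g\}=f_zg_v-f_vg_z=f_z\,\partial g-\partial f\,g_z,\qquad\mu=\{X,Y\}=\operatorname{Im}(\bar\Phi_z\,\partial\Phi).$$
We write $\langle\cdot\rangle$ for the mean in $z$, and note that $\langle\{f,g\}\rangle=\partial_v\langle f_zg\rangle$. For $t\ge0$ we abbreviate $1+t$ by $\langle t\rangle$.

The chain rule gives $\{\bar\Phi,\Phi_t\}=\mu\,(1+\omega)\circ\Phi+i\mu_t$. The Euler equations therefore read
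$$\mathcal F(\Phi):=\{\bar\Phi,\Phi_t\}=1+\kappa(z,v),\qquad\kappa\text{ real}, \tag{3.1}$$
and then $\omega\circ\Phi=(1+\kappa)/\mu-1$. This complex form of Cauchy's equations goes back to Abrashkin and Yakubovich [1].

Couette flow is $\Phi_0=z+(t+i)v$. For $\Phi=\Phi_0+W$ we have $U\circ\Phi=W_t-\operatorname{Im}W$. If $W$ is bounded and $\mu\geq\frac12$, then $\Phi(t)$ is a proper local diffeomorphism of degree one, hence a diffeomorphism. So such solutions of (3.1), with $W\in H^1_tH^7$, yield solutions of (1.1).

With $B(W,W')=\{\bar W,W'_t\}$ and $\mathcal L_\Phi W=B(\Phi,W)+B(W,\Phi)$ we have
$$\mathcal F(\Phi+W)=\mathcal F(\Phi)+\mathcal L_\Phi W+B(W,W),\qquad\mathcal L_{\Phi_0}W=(\partial+i\partial_z)W_t+\bar W_z.$$

In this subsection $O(\cdot)$ refers to every $H^n$.

**Definition 3.1.** A solution $\Phi=\Phi_0+W$ of $\mathcal F(\Phi)=1$ on $[t_0,\infty)$ is *outgoing of size $\varepsilon$* if, for a real function $\upsilon_\infty(v)$,
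$$\upsilon_\infty=O(1),\qquad W-i\upsilon_\infty=O(\langle t\rangle^{-1}),\qquad W_t=O(\langle t\rangle^{-2}),$$
with constants at most $\varepsilon$ in $H^5$. We call $F=\mu-1$ its *scattering profile*.

Thus $v$ is the final horizontal velocity of a particle. The use of velocity as a coordinate is borrowed from the theory of long waves [19].

Write $W=\xi+i\upsilon$. The real part of the equation gives $t\xi_{zt}-\xi_z=O(\langle t\rangle^{-2})$, so that $\xi_z=O(\langle t\rangle^{-2})$. Since $F=\partial\upsilon+\xi_z+\{\xi,\upsilon\}$, we obtain $\|F\|_{H^3}\lesssim\varepsilon$ and
$$\partial W=iF+O(\langle t\rangle^{-1}),\qquad W=i\upsilon_\infty-\frac it\,\partial_z^{-1}F_{\ne}+\frac{g(t,v)}t+O(t^{-2}),\qquad g=O(1). \tag{3.2}$$
The second formula is meant for $t\ge1$. The constant in the first is $O(\varepsilon)$ in $H^3$.

The next two lemmata are proved in the appendices.

**Lemma 3.2.** *Under (1.2), the solution of (1.1) is given in suitable labels by an outgoing solution on $[0,\infty)$ of size $O(\varepsilon)$.*

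**Lemma 3.3.** *Let $\Phi$ be outgoing on $[0,\infty)$ of sufficiently small size. Let $G=O(1)$ be real with $\langle G\rangle=0$, and let $t_0\ge1$. For small $\sigma$ there is an outgoing solution $\Phi'$ on $[t_0,\infty)$, with the same $\upsilon_\infty$, such that*
$$\Phi'-\Phi=O(\sigma t^{-1}),\qquad\Phi'_t-\Phi_t=O(\sigma t^{-2}),\qquad F'=F+\sigma G+O(\sigma/t_0).$$
*The constants do not depend on $\sigma$ or $t_0$.*

We also use the standard comparison estimates. Let $\omega$ be a smooth solution with $\nabla u$ and $\nabla\omega$ bounded on a compact interval containing $t$ and $t'$. Let $\tilde\omega$ be a second solution with $\|\tilde\omega\|_{L^\infty}\le1$, and put $d(t)=\|(\tilde U-U)(t)\|_{L^2}$. Then, for $p=2,\infty$,
$$d(t)\le e^{\|\nabla u\|_\infty|t-t'|}d(t'),\qquad\|(\tilde\omega-\omega)(t)\|_{L^p}\le\|(\tilde\omega-\omega)(t')\|_{L^p}+C\big(d(t')+d(t')^{1/2}\big). \tag{3.3}$$
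The first is the energy estimate. The second follows from $(\partial_t+\tilde u\cdot\nabla)(\tilde\omega-\omega)=(U-\tilde U)\cdot\nabla\omega$ and interpolation. For outgoing solutions of small size, $\nabla u$ is bounded uniformly in time, because it maps $(\Phi_z,\partial\Phi)$ to $(\Phi_{zt},\partial\Phi_t)$.

### 3.2. Two-scale spaces

We work on $[t_0,T]$ with $T$ large, or $T=\infty$. Let $(k,\eta)$ be dual to $(z,v)$. For finite $T$ put $x=z+Tv$ and $\eta'=\eta-kT$, and define
$$\langle k,\eta\rangle_T=1+|k|+|\eta'|/T+\operatorname{dist}(\eta',T\mathbb Z),\qquad\langle k,\eta\rangle_\infty=1+|k|+|\eta|.$$
These weights are subadditive, and $\sum_k\int\langle k,\eta\rangle_T^{-4}d\eta\lesssim1$ uniformly in $T$. Set
$$\|g\|_n=\|\langle k,\eta\rangle_T^n\,\hat g\|_{L^1\cap L^2}.$$
From now on $g=O(\rho)$ means $\|g\|_n\le C_n\rho$ for all $n$, uniformly in $T$.

For finite $T$, cutting the $\eta'$-axis into intervals of length $T$ shows that $g=O(\rho)$ if and only if $g=G(x,Tv,v)$ for a profile $G$ of size $O(\rho)$ in every $H^n$. In particular, functions bounded in $H^\infty$ in the variables $(z,v)$, or in $(x,v)$, are $O(1)$. The class $O(1)$ is an algebra preserved by $\partial_z$. Each of $\partial_v$ and $\partial$ costs a factor $T$.

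For time-dependent functions we take the time norms first, mode by mode. With $\Lambda=1+|k|+|\eta-kt|$, let
$$[W]=\|\Lambda\hat W\|_{L^\infty_t}+\|k\hat W\|_{L^2_t}+\|\Lambda\hat W_t\|_{L^2_t}+\|k\hat W_t\|_{L^1_t},$$
$$[g]'=\|\hat g\|_{L^1_t\cap L^2_t}\cdot\begin{cases}1,&k\ne0,\\ (1+|\eta|)/|\eta|,&k=0.\end{cases}$$
Replacing $\hat g$ by $[W]$ or $[g]'$ in $\|\cdot\|_n$ defines the norms $X^n$ and $S^n$, and the symbols $O_X$ and $O_S$.

By Minkowski's inequality, bounds at fixed times control the $L^1_t$ and $L^2_t$ terms, at the cost of two weights. Suprema in time are controlled through the time derivative. For example, let $\Phi_0+W$ be outgoing of size $\varepsilon$. Then $\partial W-iF$ and its time derivative are $O(\langle t\rangle^{-1})$, hence square integrable in time. Therefore
$$W=O_X(1),\qquad\|W\|_{X^0}\lesssim\varepsilon. \tag{3.4}$$

### 3.3. A uniform right inverse

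Let $J_0(x,v)=\iota(-x,v)$ and $\mathcal J_0W=-\bar W\circ J_0$.

**Lemma 3.4.** *There is an absolute constant $\varepsilon_1>0$ with the following property. Let $\Phi=\Phi_0+W^\flat$ with $W^\flat=O_X(1)$ and $\|W^\flat\|_{X^0}\le\varepsilon_1$, and let $g=O_S(\rho)$.*

1. *If $T<\infty$, there is $W=O_X(\rho)$ with $\mathcal L_\Phi W=g$ and $W(T)=\mathcal J_0W(T)$.*
2. *If $T=\infty$ and $\rho$ is small, there is $W=O_X(\rho)$ with $\mathcal L_\Phi W+B(W,W)=g$ and $\langle W\rangle\to0$ as $t\to\infty$.*

*Proof.* **The bilinear term.** The symbol of the bracket is bounded by $|k_1|\Lambda_2+\Lambda_1|k_2|$. If $k_1+k_2=0$, its modulus is $|k_1||\eta_1+\eta_2|$. Hölder's inequality in time therefore bounds $[B(W,W')]'$ by a constant times the convolution of $[\bar W]$ and $[W']$. Subadditivity of the weight gives
$$\|B(W,W')\|_{S^n}\le C\big(\|W\|_{X^0}\|W'\|_{X^n}+\|W\|_{X^n}\|W'\|_{X^0}\big)+C_n\|W\|_{X^{n-1}}\|W'\|_{X^{n-1}}. \tag{3.5}$$
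Here $C$ is independent of $n$, and the last term is absent for $n=0$.

**The operator $\mathcal L_{\Phi_0}$.** For $k=0$ take $\hat W=(i\eta)^{-1}\int_T^t\hat g$.

For $k\ne0$ we solve on the whole time axis. Write $W=\xi+i\upsilon$ and $g=g_1+ig_2$. Let $c$ and $d$ be the Fourier transforms of $\partial\xi-\upsilon_z$ and $\partial\upsilon+\xi_z$, and let $s=\eta/k-t$. Then
$$ik\hat\xi=\frac{sc+d}{1+s^2},\qquad ik\hat\upsilon=\frac{sd-c}{1+s^2}.$$
The equation becomes $d_t=\hat g_2$ and $c_t+2ik\hat\xi=\hat g_1$. The latter is equivalent to
$$\Big(\frac c{1+s^2}\Big)_t=\frac{\hat g_1}{1+s^2}-\frac{2d}{(1+s^2)^2}.$$
There is exactly one solution with $(c,d)$ bounded on $\mathbb R$. Indeed, the constant in $d$ must be chosen so that the right-hand side has integral zero. We may then integrate from whichever end of the axis does not require crossing $s=0$. This gives $|c|+|d|\lesssim\Gamma$, where $\Gamma=\|(\hat g_1,\hat g_2)\|_{L^1_t}$. Consequently
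$$|k\hat W|\lesssim\frac{\Gamma}{1+|s|},\qquad|k\hat W_t|\lesssim\frac{|\hat g_1|+|\hat g_2|}{1+|s|}+\frac\Gamma{1+s^2}.$$
Since $\Lambda\lesssim|k|(1+|s|)$, this bounds $[W]$ by $[g_1]'+[g_2]'$.

If $T=\infty$, extend $g$ by zero. If $T<\infty$, extend it by $\bar g(2T-t)\circ J_0$ to $[T,2T-t_0]$, and by zero elsewhere. Then $\mathcal J_0W(2T-t)$ is also a bounded solution, so it equals $W(t)$. The weight is even in $k$ and in $\eta'$. We have thus constructed a right inverse $S^n\to X^n$ with the required condition at $T$, and its norm is independent of $n$ and $T$.

**Iteration.** In both cases, move all terms involving $B$ to the right and iterate. By (3.5) the iteration is a contraction in $X^0$. In $X^n$ the top-order terms are absorbed, because $C$ does not depend on $n$. Induction on $n$ bounds the iterates by $C_n\rho$. ∎

The constant in $d$ is a change of the vorticity. It is chosen so that a mode receives no net impulse at its critical time, and this is what excludes echo chains.

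## 4. Construction of the mirror

Let $\Phi$ be outgoing on $[t_0,\infty)$, with the same $\upsilon_\infty$ on each copy. Let $F$ be its scattering profile and $\omega$ the corresponding solution or pair of solutions of (1.1). Fix $\sigma$ and $a$, and define $f$ by (2.2). In this section, constants in $O(\cdot)$ may depend on these data.

**Proposition 4.1.** *There are absolute constants $\varepsilon_2,C>0$ with the following property. Suppose that the size of $\Phi$ and $\|f\|_*$ are at most $\varepsilon_2$. Then for all large $T$ there are solutions $\tilde\omega$ on $[t_0,T]$, one for each copy, with $\tilde\omega(T)=R\iota\tilde\omega(T)$. On each copy, as $T\to\infty$,*
$$\sup_{t_0\le t\le T}\|\tilde U-U\|_{L^2}\to0,$$
$$\|(\tilde\omega-\omega)(t_0)\|_{L^2}\le C|f|_2+o(1),\qquad\|(\tilde\omega-\omega)(t_0)\|_{L^\infty}\le C\|f\|_*+o(1).$$

Let $H(x,v)$ satisfy $H_x=\varphi/T$ and have zero mean in $x$. Let $\Psi$ be the time-one map of $(\dot x,\dot v)=(-H_v,H_x)$, and put $J=J_0\circ\Psi$. Since $H$ is even in $x$, $J$ is an involution. It preserves area and reverses orientation. Moreover
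$$J(x,v)=\iota\big(-x+T^{-1}j_1,\ v+T^{-1}\varphi+T^{-2}j_2\big), \tag{4.1}$$
with $j_1,j_2$ bounded in $C_c^\infty$. Hence, if $g=G(x,Tv,v)=O(1)$, then
$$g\circ J=(KG)(x,Tv,v)+O(T^{-1}).$$
Set $\mathcal J\Phi=-\bar\Phi\circ J$. We seek solutions of (3.1) with
$$\tilde\Phi(T)=\mathcal J\tilde\Phi(T). \tag{4.2}$$

We call $W$ *quiet* if it is the sum of a term $O_X(T^{-1})$ and a term $W^q$ with
$$W^q=O(T^{-1}),\qquad W^q_t=O(T^{-2}+T^{-1}\langle t\rangle^{-2}). \tag{4.3}$$
Quiet functions are $O_X(1)$. A bracket costs only one factor $T$, so $B(W,W')=O_S(T^{-1})$ if $W$ and $W'$ are both quiet.

We state three lemmata, deduce the proposition, and then prove them.

**Lemma 4.2 (Correcting the condition at time $T$).** *Let $D=O(T^{-1})$ with $\mathcal JD=-D$. There is a quiet $W$ with*
$$(1-\mathcal J)W(T)=-D,\qquad\mathcal L_\Phi W=O_S(T^{-1/2}).$$
*This applies to $D=(1-\mathcal J)\Phi(T)$. In that case we can choose $W=W^{(1)}$ such that*
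$$\partial W^{(1)}(T)=if+O(T^{-1}),\qquad\|W^{(1)}\|_{X^0}\le C\|f\|_*+o(1),$$
*where $C$ is absolute and $f$ is evaluated at $V=Tv$.*

**Lemma 4.3 (Approximate solutions).** *For every $j\ge1$ there is $\Phi^{(j)}=\Phi+W^{(1)}+O_X(T^{-1/2})$ which satisfies (4.2) and $\mathcal F(\Phi^{(j)})=1+O_S(T^{-j/2})$.*

**Lemma 4.4 (Exact solutions).** *Fix $j$ sufficiently large. For all large $T$ there is a solution $\tilde\Phi$ of (3.1) and (4.2), with $\kappa\circ J=\kappa$ and*
$$\|\tilde\Phi-\Phi^{(j)}\|_{H^1_tH^7}+\|\kappa\|_{H^6}\le T^{-2}.$$

*Proof of Proposition 4.1.* By (4.2), the Jacobian $\tilde\mu$ is invariant under $J$. So is $\kappa$, and therefore $\tilde\omega(T)=R\iota\tilde\omega(T)$.

The lemmata give
$$\sup_t\|\tilde\Phi-\Phi\|_{L^2\cap L^\infty}+\|\tilde\Phi_t-\Phi_t\|_{L^2_tL^2}\lesssim T^{-1/2}.$$
Recall that $U\circ\Phi=W_t-\operatorname{Im}W$ and that $\nabla U$ is uniformly bounded. It follows that $\|\tilde U-U\|_{L^2}\lesssim T^{-1/2}$ at some time in every unit interval. By (3.3) the same bound holds at all times in $[t_0,T]$.

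Evaluating $\tilde\mu=\operatorname{Im}(\overline{\tilde\Phi_z}\,\partial\tilde\Phi)$ at time $T$ gives $\tilde\mu=\mu+f+O(T^{-1/2})$ in $L^2\cap L^\infty$. Since $\omega(t_0)$ is Lipschitz,
$$(\tilde\omega-\omega)(t_0)\circ\tilde\Phi(t_0)=\frac1{\mu+f}-\frac1\mu+O(T^{-1/2})\quad\text{in }L^2\cap L^\infty.$$
Finally, $\|f\|_{L^\infty}\lesssim\|f\|_*$, and $\|f(x,Tv,v)\|_{L^2}^2\to2\pi|f|_2^2$ by the Riemann–Lebesgue lemma. ∎

### 4.1. Approximate solutions

*Proof of Lemma 4.2.* Since $D=\frac12(1-\mathcal J)D$, we can write
$$D=T^{-1}(D^1+iD^2)+O(T^{-2}),$$
with real profiles satisfying $KD^1=D^1$ and $KD^2=-D^2$. Let $D^1_\sharp$ and $D^2_\sharp$ be their parts with $l\ne0$. We use three correctors.

**Horizontal corrector.** Put $h=-\frac12T^{-2}\partial_V^{-1}D^1_\sharp$, evaluated at $V=Tv$, and let
$$W^h=\{\Phi,h\}=\Phi_z\,\partial h-\partial\Phi\,h_z.$$
This is an infinitesimal area-preserving change of labels, so $\mathcal L_\Phi W^h=0$ by the Jacobi identity. It satisfies (4.3), and $W^h(T)=-\frac1{2T}D^1_\sharp+O(T^{-2})$.

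**Vertical corrector.** Let $p$ be given by Lemma 2.1 applied to $D^2_\sharp$. Set $f^\circ=\partial_Vp$ and
$$w=\sum_{lm<0}\frac{l}{lt-m(T-t)}\,p_{lm}(v)\,e^{imx+ilz}.$$
Because $lm<0$, every denominator has modulus at least $T$ for $t\in[0,T]$. On the exponentials, $\partial$ acts as multiplication by $-i(lt-m(T-t))$. Hence $w(T)=p/T$ and
$$w=O(T^{-1}),\quad w_t=O(T^{-2}),\quad\partial w=f^\circ+O(T^{-1}),\quad(\partial w)_t=\partial w_t-w_z=O(T^{-2}).$$

Let $N$ solve the linear ordinary differential equation
$$\bar\Phi_zN_t=\Phi_{zt}\bar N,\qquad N(\infty)=i.$$
Then $N-i=O(\langle t\rangle^{-1})$ and $N_t=O(\langle t\rangle^{-2})$, with absolute constants in $H^3$. Thus $W^v=wN$ satisfies (4.3), and $W^v(T)=ip/T+O(T^{-2})$.

We have $\partial N=O(1)$, $\partial N_t=O(\langle t\rangle^{-1})$ and $\partial\Phi_t=1+O(\langle t\rangle^{-1})$. Expanding the brackets gives
$$\mathcal L_\Phi W^v=f^\circ\big(\bar\Phi_zN_t-\Phi_{zt}\bar N\big)+w_z\big(\bar\Phi_zN+\bar N\big)+O(T^{-1}\langle t\rangle^{-1})=O(T^{-1}\langle t\rangle^{-1}).$$
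The $z$-mean of this expression is
$$\partial_v\langle\bar\Phi_zW^v_t-\bar W^v\Phi_{zt}\rangle=\partial_v\,O(T^{-2}+T^{-1}\langle t\rangle^{-2}).$$
So $\mathcal L_\Phi W^v=O_S(T^{-1}\log T)$.

**Remainder.** The remaining defect $D'=D+(1-\mathcal J)(W^h+W^v)(T)$ satisfies $\mathcal JD'=-D'$. It has the form $T^{-1}G(x,v)+O(T^{-2})$ with $G$ bounded in $H^\infty$. Put
$$W^c=-\tfrac12\chi(t-T)D'.$$
On its support $\Lambda\lesssim1+|k|+|\eta'|$. Therefore $W^c=O_X(T^{-1})$ and $\mathcal L_\Phi W^c=O_S(T^{-1})$. The sum $W=W^h+W^v+W^c$ has the required properties.

**The case $D=(1-\mathcal J)\Phi(T)$.** By (4.1), applying $1-\mathcal J$ to $\Phi_0(T)+i\upsilon_\infty+g/T$ gives a term of the form $T^{-1}G(x,v)$. Here we use that $\upsilon_\infty$ is the same on both copies. By (3.2), $D=O(T^{-1})$, and we may take
$$D^1_\sharp=0,\qquad D^2_\sharp=-(1-K)\partial_z^{-1}F_{\ne}.$$
Then $W^h=0$ and $f^\circ=f$. Moreover
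$$\partial W^v(T)=if+O(T^{-1}),\qquad(\partial W^v)_t=fN_t+O(T^{-1}\langle t\rangle^{-1}).$$
These formulas bound $\partial W^v$ and $\partial W^v_t=(\partial W^v)_t+W^v_z$, in the norms entering $X^0$, by $C\|f\|_*+o(1)$. All other terms in $\|W^v\|_{X^0}$ are $O(T^{-1/2})$ by (4.3). ∎

*Proof of Lemma 4.3.* The map $\Phi^{(1)}=\Phi+W^{(1)}$ satisfies (4.2), and
$$\mathcal F(\Phi^{(1)})-1=\mathcal L_\Phi W^{(1)}+B(W^{(1)},W^{(1)})=O_S(T^{-1/2}).$$
By (3.4) and Lemma 4.2, Lemma 3.4 applies to $\Phi^{(1)}$ if $\varepsilon_2$ is small.

Suppose $\Phi^{(j)}$ has been constructed, and let $\rho=T^{-j/2}$. Choose $W'=O_X(\rho)$ with
$$\mathcal L_{\Phi^{(1)}}W'=1-\mathcal F(\Phi^{(j)}),\qquad W'(T)=\mathcal J_0W'(T).$$
Its defect is $D=(1-\mathcal J)W'(T)=(\mathcal J_0-\mathcal J)W'(T)$. We claim that $D=O(\rho/T)$. The part of $W'(T)$ with $|\eta'|\ge T/2$ is $O(\rho/T)$, because $\Lambda\ge T/2$ there. The other part is of size $O(\rho)$ in $H^\infty$ in the variables $(x,v)$. On it, $\mathcal J_0-\mathcal J$ gains a factor $T^{-1}$ by (4.1).

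Lemma 4.2 now provides $W''$, equal to $\rho$ times a quiet function, which cancels this defect. Since $W^{(1)}$ is quiet,
$$\mathcal L_{\Phi^{(1)}}W''=\mathcal L_\Phi W''+B(W^{(1)},W'')+B(W'',W^{(1)})=O_S(\rho T^{-1/2}).$$
Put $W=W'+W''$ and $\Phi^{(j+1)}=\Phi^{(j)}+W$. Then
$$\mathcal F(\Phi^{(j+1)})-1=\mathcal L_{\Phi^{(1)}}W''+(\mathcal L_{\Phi^{(j)}}-\mathcal L_{\Phi^{(1)}})W+B(W,W)=O_S(\rho T^{-1/2})$$
by (3.5). ∎

### 4.2. The two-point problem

The argument below shows that the second variation of the action is positive. For the role of conjugate points in this context see [3, 8]. The lens almost focuses time $0$ onto time $2T$, and (2.1) is exactly the margin that we need.

*Proof of Lemma 4.4.* In this proof $\Phi$ denotes $\Phi^{(j)}$, extended to $I=[t_0,2T-t_0]$ by $\Phi(2T-t)=\mathcal J\Phi(t)$. The extension is continuous by (4.2). We have the identity
$$\mathcal F\big(\mathcal J\Phi(2T-\cdot)\big)(t)=\overline{\mathcal F(\Phi)(2T-t)}\circ J. \tag{4.4}$$
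Set $E=\mathcal F(\Phi)-1$ and $\nu=1/\mu(T)$. Then $\nu\circ J=\nu$. Let
$$\mathcal Y=H^1(I;H^7),\qquad\mathcal Z=L^2(I;H^6\cap\dot H^{-1}),$$
where $\dot H^{-1}$ consists of divergences of $L^2$ vector fields.

Below, $T^C$ denotes a power whose exponent does **not** depend on $j$. The finitely many spatial derivatives we use of $J$, $\nu$ and $\nabla\Phi$ are bounded by $T^C$, and those of $\nabla\Phi_t$ are bounded by $T^C$ in $L^2_tL^\infty$. The errors $E$ and $\mu-\mu(T)=\int_T^t\operatorname{Im}E$ are bounded by $T^{C-j/2}$ in $\mathcal Z\cap L^2_tH^7$ and in $L^\infty_tH^7$, respectively.

**Step 1: coercivity.** On $H^1_0(I;\dot H^1)$ consider the bounded bilinear form
$$Q(\zeta,\zeta')=\int_I\!\int\nu\Big(\operatorname{Re}\big(\{\Phi,\zeta_t\}\{\bar\Phi,\zeta'_t\}\big)-\{\zeta,\zeta'_t\}\Big).$$
We claim that, for large $T$,
$$Q(\zeta,\zeta)\ge T^{-C}\int_I\|\nabla\zeta_t\|_{L^2}^2. \tag{4.5}$$

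Since $\int\{\zeta,\zeta_t\}=0$ at each time, we may replace $\nu$ by $\gamma=\nu-\frac12$ in the second term. On $[t_0,T]$ put $\alpha=\partial\zeta$ and $\beta=-\zeta_z$. Then
$$\{\Phi,\zeta_t\}=(\alpha_t-\beta)\Phi_z+\beta_t\,\partial\Phi,$$
$$(\alpha_t-\beta)^2+\beta_t^2-\{\zeta,\zeta_t\}=\alpha_t^2+\beta_t^2-(\alpha\beta)_t.$$
By the bound in $X^0$, the functions $\Phi_z-1$, $\partial\Phi-i$ and $\nu-1$ are uniformly small. So $0.4\le\gamma\le0.6$ and $\nu|\{\Phi,\zeta_t\}|^2\ge0.8\big((\alpha_t-\beta)^2+\beta_t^2\big)$. The contribution of $[t_0,T]$ to $Q(\zeta,\zeta)$ is therefore at least
$$\int_{t_0}^T\!\int\Big(0.2\big((\alpha_t-\beta)^2+\beta_t^2\big)+\gamma\alpha_t^2\Big)-\int\gamma\alpha\beta\,\Big|_{t=T}. \tag{4.6}$$
The contribution of the second half of $I$ equals that of $\zeta^*(t)=\zeta(2T-t)\circ J$ on the first half. It obeys the same bound, with $\alpha^*,\beta^*$ in place of $\alpha,\beta$. Let
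$$\mathcal N=\int_{t_0}^T\!\int\big(\alpha_t^2+\beta^2+\beta_t^2+(\alpha_t^*)^2+(\beta^*)^2+(\beta_t^*)^2\big).$$
Since $\zeta$ vanishes at both ends of $I$, we have $\|\beta(T)\|_{L^2}^2\le\mathcal N$ and $\|\alpha(T)\|_{L^2}^2\le T\mathcal N$.

At time $T$, in the variables $(x,v)$, we have $\alpha=\zeta_v$ and $\beta=-\zeta_x$. The chain rule and (4.1) give
$$\alpha^*\circ J=\alpha+T^{-1}O(|\alpha|+|\beta|),\qquad\beta^*\circ J=-\beta-T^{-1}\varphi_x\alpha+O(T^{-1}|\beta|+T^{-2}|\alpha|),$$
where the errors are pointwise. Using $\gamma\circ J=\gamma$ and (2.1), we obtain
$$\begin{aligned}
-\int\gamma(\alpha\beta+\alpha^*\beta^*)&\ge\frac1T\int\gamma\varphi_x\alpha^2-CT^{-1/2}\mathcal N\\
&\ge-\frac{1-\sigma/2}T\int\gamma\big(\alpha^2+(\alpha^*)^2\big)-CT^{-1/2}\mathcal N.
\end{aligned}$$
Now $\alpha(T)^2\le T\int_{t_0}^T\alpha_t^2$, and likewise for $\alpha^*$. Adding the two bounds (4.6) yields
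$$Q(\zeta,\zeta)\ge(c\sigma-CT^{-1/2})\,\mathcal N.$$
This proves (4.5), because $\partial\zeta_t=\alpha_t-\beta$ and $\zeta_{zt}=-\beta_t$.

**Step 2: a right inverse.** Given $g\in\mathcal Z$, we solve $\mathcal L_\Phi W=g+\kappa$ with $\kappa$ real and independent of time. Write $W=\mathbf a\cdot\nabla\Phi$ for a real vector field $\mathbf a$. Then
$$\mathcal L_\Phi W=\operatorname{div}\big(\mathcal F(\Phi)\mathbf a\big)+\{\bar\Phi,\mathbf a_t\cdot\nabla\Phi\},\qquad\operatorname{Im}\{\bar\Phi,\mathbf a_t\cdot\nabla\Phi\}=\operatorname{div}(\mu\,\mathbf a_t).$$
Up to an operator of norm $T^{C-j/2}$ from $\mathcal Y$ to $\mathcal Z$, this equals
$$\mathcal M\mathbf a=\operatorname{div}\mathbf a+\operatorname{Re}\{\bar\Phi,\mathbf a_t\cdot\nabla\Phi\}+i\operatorname{div}(\nu^{-1}\mathbf a_t).$$
Set $\mathbf a^1=\nu\int_T^t\nabla\Delta^{-1}\operatorname{Im}g$. Then $g'=g-\mathcal M\mathbf a^1\in\mathcal Z$ is real.

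For $\mathbf a^2=\nu(\zeta_v,-\zeta_z)$, the function $\mathcal M\mathbf a^2$ is real, and integration by parts gives
$$\int_I\!\int(\mathcal M\mathbf a^2)\,\zeta'_t=-Q(\zeta,\zeta').$$
By (4.5) and the Lax–Milgram theorem there is $\zeta$ such that $\mathcal M\mathbf a^2-g'$ is orthogonal to all $\zeta'_t$. This difference is thus a function $\kappa$ independent of time.

Spatial difference quotients preserve $H_0^1(I;\dot H^1)$. Each derivative falling on a coefficient of $Q$ costs a factor $T^C$. Applying (4.5) repeatedly gives
$$\|\nabla\zeta_t\|_{L^2_tH^7}\le T^C\|g\|_{\mathcal Z}.$$
For large $j$, a Neumann series removes the error $T^{C-j/2}$. We obtain a real-linear solution operator $g\mapsto(W,\kappa)$ with
$$\|W\|_{\mathcal Y}+\|\kappa\|_{\mathcal Z}\le T^C\|g\|_{\mathcal Z}.$$
By (4.4), we may average it with its conjugate under the symmetry, so that it commutes with the symmetry.

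**Step 3: the nonlinear problem.** The map $B:\mathcal Y\times\mathcal Y\to\mathcal Z$ is bounded, and $\|E\|_{\mathcal Z}\le T^{C-j/2}$. For large $j$, the equation
$$\mathcal L_\Phi W=-E-B(W,W)+\kappa$$
is therefore solved by contraction among symmetric $W$, with $(W,\kappa)$ of size $T^{C-j/2}\le T^{-2}$. Take $\tilde\Phi=\Phi+W$. ∎

## 5. Proof of the main results

*Proof of Theorem 1.1.* Let $\Phi$ be given by Lemma 3.2, with scattering profile $F$. In both parts we choose $a$ after $\sigma$, and so large that (2.3) holds for $r=1-\sigma$ up to an error which is as small as we wish.

**Part (2).** Use one copy and $t_0=0$. Then $A_l=F_l/(1+r^l)$. Since $1-r^{2l}\le2l\sigma$, (2.3) gives
$$\|f\|_*\lesssim\varepsilon,\qquad|f|_2\lesssim\sqrt\sigma.$$
Choose $\sigma$ small in terms of $\delta$ and apply Proposition 4.1. The resulting solution is even in $x$ at time $T$. By uniqueness, $\tilde\omega(2T-t)=R\tilde\omega(t)$.

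**Part (1).** Let $F^r=\sum_lr^{|l|}F_le^{ilz}$ with $r=1-\sigma$. The function $G=(F^r-F)/\sigma$ has zero mean in $z$ and is bounded in $H^\infty$, uniformly in $\sigma$. For $t_0\ge1$ and small $\sigma$, Lemma 3.3 gives an outgoing solution $\Phi'$ on $[t_0,\infty)$ with
$$F'=F^r+O(\sigma/t_0).$$
Place $\Phi$ on the first copy and $\Phi'$ on the second. Then
$$A_l^{2}=\frac{F'_l-r^lF_l}{1-r^{2l}},\qquad A_l^{1}=F_l-r^lA_l^{2},$$
where superscripts indicate the copy. Since $1-r^{2l}\ge\sigma$, we have $A^2=O(1/t_0)$ in $H^\infty$. Formula (2.2) exchanges the copies, so (2.3) gives
$$\|f^1\|_*\le\frac{C'}{t_0},\qquad\|f^2\|_*\le C\varepsilon+\frac{C'}{t_0},\qquad|f^2|_2\le C'\sqrt\sigma.$$
Here $C'$ is independent of $t_0$ and $\sigma$.

For large $t_0$, Proposition 4.1 yields solutions $\tilde\omega^1,\tilde\omega^2$ with $\tilde\omega^1(T)=R\tilde\omega^2(T)$. Extend them to all times and put $\tilde\omega=\tilde\omega^1$. Then $\tilde\omega(2T-t)=R\tilde\omega^2(t)$.

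By the proposition and (3.3) on $[0,t_0]$, as $T\to\infty$,
$$\|\tilde\omega(0)-\omega_0\|_{L^2\cap L^\infty}\le CC'/t_0+o(1),\qquad\sup_{[0,T]}\|\tilde U-U\|_{L^2}=o(1).$$
By Lemma 3.3, the solution $\omega'$ associated with $\Phi'$ satisfies
$$\sup_{t\ge t_0}\|U'-U\|_{L^2}+\|(\omega'-\omega)(t_0)\|_{L^2}\le C(t_0)\sigma.$$
The proposition and (3.3) therefore also give
$$\|\tilde\omega^2(0)-\omega_0\|_{L^2}+\sup_{[0,T]}\|\tilde U^2-U\|_{L^2}\le C(t_0)\sqrt\sigma+o(1).$$
Choose first $t_0$ large, then $\sigma$ small, then $a$, and finally $T$.

**Smooth data.** Velocity fields with stream functions in $C_c^\infty$ are dense among divergence-free fields in $H^4$. Approximate $\tilde U(T)$ by such a field, choosing an even stream function in part (2). On the fixed interval $[0,2T]$ the new velocity converges in $H^3$, so all estimates persist. Its vorticity is smooth, compactly supported and of mean zero at all times. ∎

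*Proof of Corollary 1.2.* Let $\mathcal E$ be such a functional. Take solutions $\tilde\omega_n$ from Theorem 1.1(2) with $\delta_n\to0$ and $T_n\to\infty$. By (3.3), $\tilde\omega_n(t)\to\omega(t)$ in $\mathcal X$ for every $t$. For fixed $t,t'$ and large $n$,
$$\mathcal E(\tilde\omega_n(t))\ge\mathcal E(\tilde\omega_n(2T_n-t'))=\mathcal E(R\tilde\omega_n(t')).$$
Hence $\mathcal E(\omega(t))\ge\mathcal E(R\omega(t'))$ for all $t,t'$. The datum $R\omega_0$ also satisfies (1.2), and its solution is $R\omega(-t)$. This gives the opposite inequality, so $\mathcal E(\omega(t))$ is constant.

If $R\omega_0=\omega_0$, then both $\tilde\omega_n(0)$ and $\tilde\omega_n(2T_n)$ converge to $\omega_0$. ∎

## Appendix A. Lagrangian asymptotics

We use the following consequence of [2, Theorem 1]. Assume (1.2) with $\varepsilon_0$ small, and let
$$\Theta(t,y)=ty+\int_0^t\langle U_1\rangle(\tau,y)\,d\tau,$$
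where the mean is taken in $x$. Then, for every $n$,
$$\sup_{t\ge0}\|\omega(t,z+\Theta(t,y),y)\|_{H^n}\le C_n\varepsilon. \tag{A.1}$$

*Proof of Lemma 3.2.* All bounds hold in every $H^n$, with functions on the fluid domain written in the variables $(z,y)=(x-\Theta,y)$.

By (A.1), $\Theta_y/t=1+O(\varepsilon)$. In the variables $z$ and $\tilde v=\Theta/t$, the Laplacian is therefore $\partial_z^2+(\partial_{\tilde v}-t\partial_z)^2$, plus terms in $(\partial_{\tilde v}-t\partial_z)^2$ and $\partial_{\tilde v}-t\partial_z$ with coefficients $O(\varepsilon)$. On modes $k\ne0$ these terms are absorbed by induction on $n$. Moreover $|k|+|\eta-kt|\gtrsim\langle t\rangle/(1+|\eta|)$. So $\Delta^{-1}$ gains a factor $\langle t\rangle^{-2}$ on these modes, at the cost of two derivatives.

Thus the non-zonal stream function $\phi$ is $O(\varepsilon\langle t\rangle^{-2})$. It follows that $u_2=O(\varepsilon\langle t\rangle^{-2})$, $\partial_xu_1=O(\varepsilon\langle t\rangle^{-1})$ and $\partial_yu_1=1+O(\varepsilon)$. The pressure $\Pi$ satisfies
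$$-\Delta\Pi=2(\partial_xu_1)^2+2\,\partial_yu_1\,\partial_xu_2=O(\varepsilon\langle t\rangle^{-2}),$$
so that $\Pi_x=O(\varepsilon\langle t\rangle^{-4})$.

In the variables $(z,y)$ particles move with the integrable velocity $(\phi_y,-\phi_z)$. Their flow is therefore $\mathrm{id}+O(\varepsilon)$, uniformly in time. As functions of the initial position,
$$X_{tt}=O(\varepsilon\langle t\rangle^{-4}),\qquad Y_t=O(\varepsilon\langle t\rangle^{-2}).$$
Take as labels $\lim(X-tX_t)$ and $\lim X_t$, which we again call $z$ and $v$. Since $U(0)=O(\varepsilon)$ by (1.2), they differ from the initial position by $O(\varepsilon)$. In these labels
$$\xi=O(\varepsilon\langle t\rangle^{-2}),\quad\xi_t=O(\varepsilon\langle t\rangle^{-3}),\quad\upsilon=\upsilon_\infty+O(\varepsilon\langle t\rangle^{-1}),\quad\upsilon_t=O(\varepsilon\langle t\rangle^{-2}),$$
with $\upsilon_\infty=O(\varepsilon)$.

The Jacobian $\mu=1+\upsilon_v-t\upsilon_z+\xi_z+\{\xi,\upsilon\}$ does not depend on time, which forces $\partial_z\upsilon_\infty=0$. Finally, $\mathcal F(\Phi)$ does not depend on time and tends to $1$. ∎

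## Appendix B. Changing the scattering profile

*Proof of Lemma 3.3.* We use the spaces of Section 3.2 with $T=\infty$. Put
$$W^0=-i\sigma t^{-1}\partial_z^{-1}G.$$
Then $W^0=O_X(\sigma)$ and $\partial W^0=i\sigma G+O(\sigma/t)$. Moreover
$$\mathcal L_{\Phi_0}W^0=(\partial W^0)_t+iW^0_{zt}=O(\sigma t^{-2}).$$
The bilinear terms are also $O(\sigma t^{-2})$, and their $z$-means are $v$-derivatives of terms of this size. Hence $\mathcal F(\Phi+W^0)=1+O_S(\sigma/t_0)$.

Lemma 3.4(2) gives an exact solution $\Phi'=\Phi+Z$, where $Z=W^0+O_X(\sigma/t_0)$ and $\langle Z\rangle\to0$.

It remains to prove decay. Since $|k|t\le|\eta|+\Lambda$, we have $Z_z=O(\sigma/t)$. Subtracting the equations for $\Phi'$ and $\Phi$ gives
$$\bar\Phi'_z\,\partial Z_t-\partial\bar\Phi'\,Z_{zt}=-\{\bar Z,\Phi_t\}=O(\sigma/t).$$
At each time, the left side is $(\partial+i\partial_z)Z_t$ plus terms whose coefficients are small in $\|\cdot\|_0$. Absorbing them as in Lemma 3.4 shows that $\partial Z_t$ and $Z_{zt}$ are $O(\sigma/t)$. Using $|k|t\le|\eta|+|\eta-kt|$ once more gives $Z_{zt}=O(\sigma t^{-2})$.

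The $z$-mean of the same equation is $\langle\bar\Phi'_zZ_t\rangle=\langle\bar Z\Phi_{zt}\rangle$. It gives $\langle Z_t\rangle=O(\sigma t^{-3})$.

Thus $Z_t=O(\sigma t^{-2})$ and $Z=O(\sigma/t)$, so $\Phi'$ is outgoing with the same $\upsilon_\infty$. By (3.2),
$$F'-F=\lim_{t\to\infty}\operatorname{Im}\partial Z=\sigma G+O(\sigma/t_0).\qquad∎$$
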